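\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rth}{{\mathbb{R}^3}}
\newcommand{\sph}{{\mathbb{S}^2}}
\newcommand{\Qs}{\overline{Q}{}^{+}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of uniform upper bounds]{A short proof of the propagation of uniform upper bounds for the spatially homogeneous relativistic Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Jang, Strain and Yun on uniform-in-time $L^\infty$ bounds for the spatially homogeneous relativistic Boltzmann equation. We view each collision from the rest frame of one incoming particle. After an average over rotations, the passage from pre- to post-collisional momentum is then a dilation of the kinetic energy. From this we deduce that no mass can rise above a sufficiently high level. The proof needs no Carleman representation, and no potential or hyper-surface estimates. It also removes the assumption of pointwise decay on the initial data, and it yields polynomial and Maxwellian upper bounds from the corresponding moment bounds.
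\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns pointwise bounds for large, spatially homogeneous solutions of the Boltzmann equation in special relativity. Such bounds were first obtained by Jang, Strain and Yun \cite{JSY}. We prove their main theorem by a shorter argument and under a weaker hypothesis.

\subsection{Relativistic Boltzmann equation}
We set the rest mass and the speed of light equal to $1$. The density $f(p,t)\ge0$ of particles with momentum $p\in\rth$ evolves by
\begin{equation}\label{RBE}
\partial_t f=Q(f,f)=Q^+(f,f)-fLf,\qquad f(p,0)=f_0(p),
\end{equation}
where the gain term and the collision frequency are
\[
Q^+(f,f)=\int_{\rth\times\sph}v_\phi\,\sigma(g,\theta)f(p')f(q')\,d\omega dq,\qquad
Lf=\int_{\rth\times\sph}v_\phi\,\sigma(g,\theta)f(q)\,d\omega dq.
\]
The next two subsections explain the symbols.

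\subsection{Notation}
\begin{itemize}
\item We identify $p\in\rth$ with the 4-vector $p^\mu=(p^0,p)$, where $p^0=\sqrt{1+|p|^2}$. In this way the proper orthochronous Lorentz group acts transitively on $\rth$. It preserves the measure $dp/p^0$.
\item The relative momentum $g=g(p,q)\ge0$, the squared energy $s$, and the M{\o}ller velocity $v_\phi$ are given by
\[
g^2=2(p^0q^0-p\cdot q-1),\qquad s=g^2+4,\qquad v_\phi=\frac{g\sqrt s}{p^0q^0}.
\]
Equivalently $g^2=|p-q|^2-(p^0-q^0)^2$. Both $g$ and $s$ are Lorentz invariant.
\item We write $\|h\|_{L^1_\rho}=\int_\rth(p^0)^\rho|h|\,dp$ and $H(h)=\int_\rth h\ln h\,dp$. Also $a\wedge b=\min\{a,b\}$, $a_+=\max\{a,0\}$ and $\ln^\pm a=(\pm\ln a)_+$.
\item All functions are Borel measurable. All constants may depend on $c_1$ and $c_2$ from \eqref{kernel} below, and those implied by $\lesssim$ depend on nothing else.
\end{itemize}

\subsection{Center of momentum framework}
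Given $p\neq q$, boost to the frame in which the total momentum vanishes. There $p$ and $q$ become $\pm gn/2$ for a unit vector $n$. By definition, $p'$ and $q'$ are the momenta that become $\pm g\omega/2$, and $\cos\theta=n\cdot\omega$. In invariant form, $\cos\theta=(p^\mu-q^\mu)(p'_\mu-q'_\mu)/g^2$. We will use the variable
\[
x=\frac{1-\cos\theta}{2},
\]
which is uniformly distributed on $[0,1]$ under $d\omega/4\pi$. Computing in the same frame,
\begin{equation}\label{transfer}
g(p,p')^2=\tfrac14g^2|n-\omega|^2=x\,g(p,q)^2.
\end{equation}
The map $\omega\mapsto-\omega$ exchanges $p'$ with $q'$, and $x$ with $1-x$.

The operator in \eqref{RBE} is the usual reduction of the covariant collision integral. That is, for fixed $p\ne q$ and an absolute constant $c>0$,
\begin{equation}\label{covariant}
v_\phi\,d\omega=\frac{c\,s}{p^0q^0}\,\delta^{(4)}(p^\mu+q^\mu-p'^\mu-q'^\mu)\,\frac{dp'}{p'^0}\frac{dq'}{q'^0}
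\end{equation}
as measures in $(p',q')$; see \cite{dG} or \cite[Theorem 2]{S}. We use \eqref{covariant} only to read off two standard symmetries.
\begin{itemize}
\item[(S1)] The measure $v_\phi\,d\omega dqdp$ and the quantities $g,\theta$ are unchanged by the exchanges $(p,q)\leftrightarrow(p',q')$ and $(p,p')\leftrightarrow(q,q')$.
\item[(S2)] For fixed $p$, regard $p^0v_\phi\,d\omega dq$ as a measure in $(q,p',q')$. A Lorentz transformation $\Lambda$ maps it to the corresponding measure for $\Lambda p$, and preserves $g,\theta$.
\end{itemize}

\subsection{Main results}
\subsubsection{Hypotheses on the kernel and the solution}
As in \cite{JSY}, we consider hard ball kernels: for some $c_2\ge c_1>0$,
\begin{equation}\label{kernel}
c_1g\le\sigma(g,\theta)\le c_2g.
\end{equation}
A \emph{solution} is a function $f\ge0$ with $\sup_{t\ge0}\|f(t)\|_{L^1_1}<\infty$ such that, for almost every $p$,
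\begin{equation}\label{mild}
f(p,t)=f_0(p)+\int_0^tQ(f,f)(p,\tau)\,d\tau\qquad(t\ge0).
\end{equation}
By \eqref{upperB} and \eqref{mass} below, the $L^1_1$ bound makes $Q^+(f,f)$ and $fLf$ bounded in $L^1$, with equal integrals. Hence every weak solution with this bound has a representative satisfying \eqref{mild}, and the mass $m=\int_\rth f\,dp$ is constant. We discard the trivial case $m=0$.

\begin{theorem}{\bf[Uniform upper bound]}\label{main}
Let $f$ be a solution of \eqref{RBE} with $f_0\in L^\infty$. Suppose that, for some finite constants $E$ and $S$,
\begin{equation}\label{Sol}
\sup_{t\ge0}\|f(t)\|_{L^1_1}\le E,\qquad \sup_{t\ge0}\int_\rth f\ln^+f\,dp\le S.
\end{equation}
Then there is a constant $M_*=M_*(m,E,S)$ such that
\begin{equation}\label{bound}
\sup_{t\ge0}\|f(t)\|_{L^\infty}\le\max\big\{\|f_0\|_{L^\infty},\,M_*\big\}.
\end{equation}
Moreover, one may take $S=H(f_0)+E+C_0$, with an absolute constant $C_0$.
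\end{theorem}

The solutions in \cite{JSY} obey the conservation laws. For them $E=\|f_0\|_{L^1_1}$, so the right side of \eqref{bound} depends only on the mass, energy, entropy and supremum of $f_0$. Thus Theorem \ref{main} contains \cite[Theorem 1.1]{JSY}, which assumes in addition that $(p^0)^\rho f_0\in L^\infty$ for some $\rho>5/2$. The same proof works with weights.

\begin{theorem}{\bf[Polynomial and Maxwellian upper bounds]}\label{weighted}
Let $f$ be as in Theorem \ref{main}, and let $w(p)=(p^0)^ke^{Rp^0}$ with $k,R\ge0$. If $wf_0\in L^\infty$ and $\sup_{t\ge0}\|wf(t)\|_{L^1_1}<\infty$, then $\sup_{t\ge0}\|wf(t)\|_{L^\infty}<\infty$.
\end{theorem}

The proof in \cite{JSY} bounds $Q^+(f,f)$ by a constant. It first estimates $Q^+$ against a singular potential and on hyper-surfaces, with the help of an explicit Lorentz matrix. It then propagates both estimates in time, and joins them through a relativistic Carleman representation.

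We use none of these steps, because much less is required of the gain term. Let $\Qs$ be the gain operator folded onto $\theta\le\pi/2$. It suffices to know that
\begin{equation}\label{goal}
\Qs(f\wedge M,f)\le M\,Lf\qquad\text{for large }M,
\end{equation}
for then $\int(f-M)_+\,dp$ cannot increase. Inequality \eqref{goal} concerns one time only, and it follows from the mass, energy and entropy bounds. The only geometric fact behind it is \eqref{transfer}: when $p$ is at rest, the kinetic energy of $p'$ is $x$ times that of $q$.

\subsection{A brief history of previous results}
For the Newtonian equation, $L^\infty$ bounds go back to Carleman \cite{C} and Arkeryd \cite{A}, whose scheme is the one followed in \cite{JSY}. The homogeneous relativistic Cauchy problem was treated by Lee and Rendall \cite{LR} and by Strain and Yun \cite{SY}. Jang and Yun \cite{JY} propagated the Lebesgue norms of finite exponent, again through a Carleman representation. The identity \eqref{transfer} appears in their paper.

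Several of our ideas come from the Newtonian theory. Lemma \ref{comparison} is a form of the comparison principle of Gamba, Panferov and Villani \cite{GPV}. Ouyang and Silvestre \cite{OS} use the same truncation $f=f\wedge M+(f-M)_+$ for the equation without cutoff. Alonso, Gamba and Taskovi\'c \cite{AGT} split off the grazing collisions, as we do in Proposition \ref{gain}, and for Maxwell molecules they use the entropy to control the gain term. Their $L^\infty$ bound passes through the propagation of weighted $L^2$ norms, which we do not need.

Lemma \ref{dilation} is a relativistic substitute for the change of variables in the cancellation lemma of Alexandre, Desvillettes, Villani and Wennberg \cite{ADVW}. Reduction to radial functions was used for the Newtonian gain term by Alonso and Carneiro \cite{AC}. In the relativistic case, the map from a pre- to a post-collisional momentum at fixed $\omega$ has a degenerate Jacobian, and this has been regarded as an obstacle to such arguments \cite{CJS,JS,JSY}. We never invert that map. We average over directions first, and then change a single scalar variable.

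\subsection{Outline of the article}
Section \ref{prelim} estimates the collision frequency, Section \ref{egain} the gain term, and Section \ref{esol} the mass above a barrier. The bound \eqref{bound} follows in Section \ref{pupper}, and Theorem \ref{weighted} in Section \ref{pweighted}. The last sentence of Theorem \ref{main} comes from the $H$-theorem, which we prove in Section \ref{htheorem} so that it need not be assumed.

\section{Preliminary estimates}\label{prelim}

We first record the size of the kernel. The bounds on $g$ and $s$ used here are those of Glassey and Strauss \cite[Lemma 3.1]{GS}.

\begin{lemma}
For all $p,q\in\rth$,
\begin{equation}\label{upperB}
\frac{|p-q|^3}{(p^0q^0)^{5/2}}\le v_\phi\,g\le8\sqrt{p^0q^0}.
\end{equation}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $1\pm p\cdot q\le p^0q^0$. Hence $s\le4p^0q^0$, and
\[
2p^0q^0g^2\ge(p^0q^0+p\cdot q+1)\,g^2=2\big(|p-q|^2+|p\times q|^2\big)\ge2|p-q|^2.
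\]
Now use $g^3\le p^0q^0v_\phi\,g\le s^{3/2}$.
\end{proof}

The entropy bound in \eqref{Sol} will enter only through the inequality
\begin{equation}\label{tail}
\int_{\{f>K\}}f\,dp\le\frac{S}{\ln K}\qquad(K>1).
\end{equation}
Its first use is the classical lower bound for the collision frequency; compare \cite{A,SY}.

\begin{lemma}\label{lowerL}
If $f\ge0$ has mass $m$ and satisfies \eqref{Sol}, then $Lf\ge C_\ell\sqrt{p^0}$ for all $p$ and $t$, where $C_\ell=C_\ell(m,E,S)>0$.
\end{lemma}

\begin{proof}
Choose $N$ and $K$ large, and then $r>0$ small, so that
\[
\frac EN+\frac S{\ln K}+\frac{4\pi}3r^3K\le\frac m2.
\]
By \eqref{Sol} and \eqref{tail}, the set $\{q:q^0\le N,\ |p-q|\ge r\}$ carries at least half of the mass of $f$. On this set $p^0\le q^0+|p-q|\le(1+N/r)|p-q|$. So \eqref{upperB} gives $v_\phi\,\sigma\ge c_1(1+N/r)^{-3}N^{-5/2}\sqrt{p^0}$ there.
\end{proof}

By \eqref{upperB}, the order $\sqrt{p^0}$ is exact. In \cite[Lemma 2.2]{JSY} it is stated as $p^0$. This does not affect the proof given there, which needs only a positive lower bound.

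\section{Estimates of the gain term}\label{egain}

In this section $h\ge0$ is an arbitrary function on $\rth$, and time plays no role.

\subsection{A dilation in the rest frame}
The following lemma contains all the collision geometry that we need.

\begin{lemma}\label{dilation}
For every $p\in\rth$ and every function $\psi\ge0$ on $[0,1]$,
\begin{equation}\label{dil}
\int_{\rth\times\sph}v_\phi\,g\,\psi(x)h(p')\,d\omega dq
\le4\pi\int_0^1\frac{\psi(x)}{x^{7/2}}\,dx\int_\rth v_\phi\,g\,h(q)\,dq.
\end{equation}
The same holds with $h(q')$ in place of $h(p')$ and $(1-x)^{7/2}$ in place of $x^{7/2}$.
\end{lemma}

\begin{proof}
Multiply both sides by $p^0$. By (S2), each side then takes the same value for the pair $(\Lambda p,h)$ as for the pair $(p,h\circ\Lambda)$. We may therefore assume that $p=0$. Rotations fix this point, so neither side changes when $h$ is rotated. Both sides are linear in $h$, so by Tonelli's theorem we may replace $h$ by its average over $SO(3)$. Thus we may assume that $h(q)=\eta(T)$ depends only on the kinetic energy $T=q^0-1$.

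Since $p=0$, we have $g^2=2T$ and $s=2(T+2)$. Likewise $g(p,p')^2=2(p'^0-1)$, so \eqref{transfer} says that
\[
h(p')=\eta(xT).
\]
On radial functions $dq/q^0$ reduces to $4\pi\sqrt{T(T+2)}\,dT$. Hence the measure $v_\phi\,g\,dq=g^2\sqrt s\,dq/q^0$ reduces to $\kappa(T)\,dT$, where
\[
\kappa(T)=8\sqrt2\,\pi\,T^{3/2}(T+2).
\]
As $x$ is uniformly distributed, the left side of \eqref{dil} equals
\[
4\pi\int_0^1\psi(x)\int_0^\infty\kappa(T)\eta(xT)\,dTdx
=4\pi\int_0^1\frac{\psi(x)}x\int_0^\infty\kappa(T/x)\eta(T)\,dTdx.
\]
Now $\kappa(T/x)\le x^{-5/2}\kappa(T)$ for $0<x\le1$, which gives \eqref{dil}. For the second statement, substitute $\omega\mapsto-\omega$.
\end{proof}

\subsection{The truncated gain term}
Put
\[
\Qs(u,h)=\int_{\rth\times\sph}v_\phi\,\big[\sigma(g,\theta)+\sigma(g,\pi-\theta)\big]\one_{x\le1/2}\,u(p')h(q')\,d\omega dq.
\]
The substitution $\omega\mapsto-\omega$ and the symmetry (S1) give, for $u,h\ge0$,
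\begin{equation}\label{mass}
\Qs(h,h)=Q^+(h,h),\qquad\int_\rth\Qs(u,h)\,dp=\int_\rth u\,Lh\,dp.
\end{equation}

\begin{proposition}\label{gain}
Let $0\le h\in L^1_1$. For every $M>1$ and every $p\in\rth$,
\[
\Qs(h\wedge M,h)\lesssim M\sqrt{p^0}\,\bigg[\Big(\|h\|_{L^1_1}\int_{\{h>\sqrt M\}}h\,dq\Big)^{1/2}+M^{-1/7}\|h\|_{L^1_1}\bigg].
\]
\end{proposition}

\begin{proof}
Let $h_>=h\one_{h>\sqrt M}$ and $0<\varepsilon<1$. Then
\[
\big(h(p')\wedge M\big)h(q')\le Mh_>(q')+M\one_{x<\varepsilon}\,h(q')+\sqrt M\,\one_{x\ge\varepsilon}\,h(p').
\]
Indeed, the first term suffices if $h(q')>\sqrt M$, the second if $x<\varepsilon$, and the third otherwise. Integrate against $v_\phi\,g\,\one_{x\le1/2}\,d\omega dq$, and apply Lemma \ref{dilation} to each term. In the first two terms $(1-x)^{-7/2}$ is bounded, and in the third $\int_\varepsilon^1x^{-7/2}dx\le\varepsilon^{-5/2}$. With \eqref{kernel} and \eqref{upperB} we obtain
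\[
\Qs(h\wedge M,h)\lesssim\sqrt{p^0}\,\Big[M\|h_>\|_{L^1_{1/2}}+\big(M\varepsilon+\sqrt M\,\varepsilon^{-5/2}\big)\|h\|_{L^1_{1/2}}\Big].
\]
Take $\varepsilon=M^{-1/7}$, so that $M\varepsilon=\sqrt M\varepsilon^{-5/2}=M^{6/7}$. Finally, $\|h_>\|_{L^1_{1/2}}^2\le\|h\|_{L^1_1}\|h_>\|_{L^1}$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{An estimate of the solutions}\label{esol}

We now use the equation. The argument takes place in $L^1$, so we need not know beforehand that the solution is bounded.

\begin{lemma}\label{comparison}
Let $f$ be a solution of \eqref{RBE}. Suppose that a function $b:\rth\to[0,\infty)$ satisfies, almost everywhere,
\[
f_0\le b\qquad\text{and}\qquad\Qs(f\wedge b,f)\le b\,Lf.
\]
Then $f(t)\le b$ almost everywhere, for every $t\ge0$.
\end{lemma}

\begin{proof}
Let $u=(f-b)_+$, so that $f=f\wedge b+u$. By \eqref{mild}, for almost every $p$ the function $u(p,\cdot)$ is locally absolutely continuous, with $\partial_tu=\one_{f>b}\,\partial_tf$. Where $f>b$, we have
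\[
\partial_tu=\big[\Qs(f\wedge b,f)-b\,Lf\big]+\big[\Qs(u,f)-u\,Lf\big]\le\Qs(u,f)-u\,Lf.
\]
The resulting inequality also holds where $f\le b$, since there $u=\partial_tu=0$. By \eqref{mass}, the two terms on its right side have the same integral in $p$. By \eqref{upperB}, this integral is at most $\int fLf\,dp\lesssim\|f\|_{L^1_1}^2$, which is bounded in time. Integrating in $p$ and $t$ therefore gives $\int u(t)\,dp\le\int u(0)\,dp=0$.
\end{proof}

\section{Propagation of the uniform upper bound}\label{pupper}

\begin{proof}[Proof of the bound \eqref{bound} in Theorem \ref{main}]
By Proposition \ref{gain}, \eqref{tail} and Lemma \ref{lowerL}, for all $p$, $t$ and $M>1$,
\[
\frac{\Qs(f\wedge M,f)}{M\,Lf}\lesssim\frac1{C_\ell}\bigg[\Big(\frac{2ES}{\ln M}\Big)^{1/2}+\frac E{M^{1/7}}\bigg].
\]
The right side tends to zero as $M\to\infty$. Hence there is $M_*=M_*(m,E,S)$ such that \eqref{goal} holds for every $M\ge M_*$. Apply Lemma \ref{comparison} with the constant barrier $b=M=\max\{\|f_0\|_{L^\infty},M_*\}$.
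\end{proof}

If \eqref{mild} and $f_0\le M$ hold at every $p$, then so does $f\le M$. To see this, apply Lemma \ref{dilation} with $\psi(x)=x^{7/2}$ to the indicator of the null set $\{f(t)>M\}$. It shows that $Q^+(f,f)=\Qs(f\wedge M,f)$ at every $p$. Then \eqref{goal} gives $\partial_t(f-M)\le-(f-M)Lf$ at every $p$, and the claim follows.

\section{Propagation of the polynomial and the Maxwellian upper bounds}\label{pweighted}

For weighted bounds, we replace the constant barrier $M$ by $M/w$.

\begin{proof}[Proof of Theorem \ref{weighted}]
Put $h=wf$, $b=M/w$ and $E_w=\sup_t\|h(t)\|_{L^1_1}$. Since $p^0\le p'^0+q'^0\le2p'^0q'^0$, we have $w(p)\le2^kw(p')w(q')$. Together with Lemma \ref{lowerL}, this gives
\begin{equation}\label{ratio}
\frac{\Qs(f\wedge b,f)}{b\,Lf}\le\frac{2^k\,\Qs(h\wedge M,h)}{C_\ell M\sqrt{p^0}}.
\end{equation}
Let $N\ge1$ and $w_N=N^ke^{RN}$. Separating $q^0>N$ from $q^0\le N$ and using \eqref{tail}, we find for $\sqrt M>w_N$ that
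\[
\int_{\{h>\sqrt M\}}h\,dq\le\frac{E_w}N+\frac{w_NS}{\ln(\sqrt M/w_N)}.
\]
As $N$ is arbitrary, the left side tends to zero as $M\to\infty$, uniformly in $t$. By Proposition \ref{gain}, the ratio \eqref{ratio} is then at most $1$ for all $p$ and $t$, once $M$ is large. Take also $M\ge\|wf_0\|_{L^\infty}$ and apply Lemma \ref{comparison}.
\end{proof}

As in \cite{JSY}, the moment hypothesis can be checked with \cite[Theorem 5.2]{SY}, restated in \cite[Theorem 6.1]{JSY}. That theorem concerns the solution with data $f_0\in L^1_2$ of finite entropy. It says that each initially finite norm $\|f\|_{L^1_j}$, $j\ge1$, remains bounded in time. It also says that $e^{R_0p^0}f_0\in L^1$ with $R_0>0$ implies $\sup_t\|e^{R'p^0}f(t)\|_{L^1}<\infty$ for some $R'>0$. For these solutions, Theorem \ref{weighted} with $0<R<\min\{R_0,R'\}$ gives the Maxwellian bound of \cite[Theorem 1.2]{JSY}. With $R=0$ it gives the polynomial bound of \cite[Theorem 1.3]{JSY}, without the loss of more than $5/2$ powers of $p^0$.

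\section{$H$-theorem}\label{htheorem}

It remains to express $S$ in terms of the initial data. We use the classical device of adding a small positive function inside the logarithm; compare \cite{DL}.

\begin{proof}[Proof of the last assertion of Theorem \ref{main}]
Let $\chi(p)=e^{-\sqrt{p^0}}$. Considering $z\ge\chi$ and $z<\chi$ separately, and using $z\ln^-z\le\sqrt z$ in the second case, we get
\begin{equation}\label{negative}
z\ln^-z\le z\sqrt{p^0}+\sqrt{\chi}\qquad(z\ge0).
\end{equation}
Thus $\int f\ln^+f\,dp\le H(f)+E+C_0$ with $C_0=\int\sqrt\chi\,dp$. It suffices to show that $H(f(t))\le H(f_0)$.

Put $F=f+\delta\chi$ with $0<\delta\le1$. We know from \eqref{bound} that $f$ is bounded, so $|\ln F|/\sqrt{p^0}$ is bounded for fixed $\delta$. By \eqref{upperB},
\[
\int v_\phi\,\sigma f(p)f(q)\sqrt{p^0+q^0}\,d\omega dqdp\lesssim E^2.
\]
Since $p'^0,q'^0\le p^0+q^0$, the integrals below converge absolutely, with bounds uniform in time. By \eqref{mild}, the function $H(F(t))$ is therefore locally absolutely continuous. Using (S1), then $\ln z\le z-1$ and $f\le F$, and then (S1) again, we obtain
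\begin{align*}
\frac d{dt}H(F)=\int_\rth Q(f,f)\ln F\,dp
&=\frac12\int v_\phi\,\sigma f(p)f(q)\ln\frac{F(p')F(q')}{F(p)F(q)}\,d\omega dqdp\\
&\le\frac12\int v_\phi\,\sigma\big[F(p')F(q')-f(p)f(q)\big]\,d\omega dqdp\\
&=\frac12\int v_\phi\,\sigma\big[F(p)F(q)-f(p)f(q)\big]\,d\omega dqdp.
\end{align*}
By \eqref{upperB}, the last line is $\lesssim\delta(1+E)$. Integrate in time and let $\delta\to0$. Dominated convergence applies by \eqref{negative} and the boundedness of $f$, and it gives $H(f(t))\le H(f_0)$.
\end{proof}

\end{document}
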